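\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{{\rm h}}
\newcommand{\ini}{{\rm in}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title[Interfacial Ekman layers]{Interfacial Ekman layers and the
multi-layer quasi-geostrophic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a rapidly rotating viscous fluid made of $N$ layers of different
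densities, without surface tension or diffusion of density. We prove that
weak solutions of the three-dimensional Boussinesq system converge to the
solution of the $N$-layer quasi-geostrophic model (the Phillips model if
$N=2$), with Ekman friction at the walls and at the interfaces. Convergence
holds on any finite time interval, at the optimal rate. With a fixed
horizontal viscosity, the limit flow may have any size. Isotropic vanishing
viscosity is covered for more strongly prepared data, if the Reynolds number
of the Ekman layers is small. The proof is a weak-strong argument in which
the Ekman layers of the test function are built from the density of the weak
solution.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The layered quasi-geostrophic equations, which go back to N.~Phillips
\cite{Ph}, are the standard model for baroclinic instability and for ocean
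eddies. They are obtained formally by assuming that the fluid consists of a
few homogeneous layers, each of which moves in vertical columns \cite{Ped}.
Our aim is to derive them rigorously from the three-dimensional equations
of motion.

\subsection{Setting of the problem}

Let $\Omega=\T^2\times]0,H[$, with $\T=\R/2\pi\mathbb Z$, and write
$x=(x_\h,z)$. We fix $N\ge2$, levels $0=z_0<z_1<\dots<z_N=H$ and density
jumps $g_1,\dots,g_{N-1}>0$. At rest, the $j$-th layer has thickness
$H_j=z_j-z_{j-1}$ and reduced density $\Gamma_j=g_j+\dots+g_{N-1}$, with
$\Gamma_N=0$. Given $\beta>0$, a small Rossby number $\e$ and a horizontal
viscosity $\nu\in[\beta\e,1]$, we consider
\[
\left\{\begin{array}{c}
\displaystyle \partial_tu+u\cdot\nabla u-\nu\Delta_\h u-\beta\e\partial_z^2u
+\frac1\e e_3\wedge u+\nabla p=-\frac1{\e^2}\rho e_3,\\[2mm]
\partial_t\rho+\dive(\rho u)=0,\qquad \dive u=0,\qquad u_{|\partial\Omega}=0.
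\end{array}\right.\leqno(B_\e)
\]
The viscosity is isotropic when $\nu=\beta\e$. The size of the gravity term
makes the deformation radii of order one.

Let $\cV$ be the space of divergence free fields in $H^1_0(\Omega)$ and
$\mathcal H$ its closure in $L^2$. We denote the $L^2$ norm by $\|\cdot\|$
and set
\[
D(v)=\nu\|\nabla_\h v\|^2+\beta\e\|\partial_zv\|^2 .
\]
The associated bilinear form is $D(\cdot,\cdot)$.

\begin{defin}
Let $u^\ini\in\mathcal H$ and $0\le\rho^\ini\le\Gamma_1$. A weak solution of
$(B_\e)$ is a pair $u\in C_w(\R^+;\mathcal H)\cap L^2_{\rm loc}(\R^+;\cV)$,
$\rho\in C(\R^+;L^1)$ with these initial values and $0\le\rho\le\Gamma_1$,
which satisfies the transport equation in the sense of distributions, the
momentum equation against test fields in $C^1(\R^+;\cV)$, and, for all
$t\ge0$,
\[
\frac12\|u(t)\|^2+\int_0^tD(u)\le\frac12\|u^\ini\|^2
-\frac1{\e^2}\int_0^t\!\!\int_\Omega\rho u_3 .
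\]
\end{defin}

Global weak solutions exist for all such data, by Leray's method and the
theory of DiPerna and Lions (see \cite{DL,Li,DP}). By \cite{DL}, a bounded
solution of the transport equation with $u\in L^2_{\rm loc}(\R^+;\cV)$ is
renormalized: continuous functions of it solve the same equation. This
applies to
\[
\rho_j=\min\{1,(\rho-\Gamma_{j+1})_+/g_j\},\qquad 1\le j\le N-1 .
\]
We have $\rho=\sum g_j\rho_j$ and $0\le\rho_1\le\dots\le\rho_{N-1}\le1$. For
immiscible fluids, $\rho_j$ is the indicator function of the $j$ heaviest
ones. Nothing is assumed on the regularity or the topology of the
interfaces.

The unknowns of the limit model are stream functions $\psi_j(t,x_\h)$,
$1\le j\le N$. With $a^\perp=(-a_2,a_1)$, we set
\[
\bar u_j=\nabla_\h^\perp\psi_j,\qquad
h_j=\frac{\psi_j-\psi_{j+1}}{g_j}\quad(1\le j\le N-1),\qquad h_0=h_N=0 .
\]
The model reads
\[
\left\{\begin{array}{c}
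\displaystyle(\partial_t+\bar u_j\cdot\nabla_\h)q_j=\nu H_j\Delta_\h^2\psi_j
+\frac{\sqrt{2\beta}}4\Delta_\h(\psi_{j+1}-2\psi_j+\psi_{j-1}),\\[2mm]
q_j=H_j\Delta_\h\psi_j-h_j+h_{j-1},\qquad\psi_0=-\psi_1,\qquad
\psi_{N+1}=-\psi_N .
\end{array}\right.\leqno(QG)
\]
The last term of the first line is the Ekman friction, both between adjacent
layers (as in \cite{Ha}) and on the walls. For smooth data $\psi^\ini$, this
system has a global smooth solution, with bounds uniform in $\nu\in[0,1]$
(Lemma \ref{l:QG}). We denote by $\bar u$ the field equal to $(\bar u_j,0)$
for $z_{j-1}<z<z_j$. It belongs to $\mathcal H$ and has a vortex sheet at
each level $z_j$.

\subsection{The homogeneous case, and related studies}

When $N=1$, $(QG)$ is the two-dimensional Navier--Stokes or Euler equation
with damping rate $\sqrt{2\beta}/H$. E.~Grenier and N.~Masmoudi \cite{GM}
proved convergence in that case for well-prepared data, under a smallness
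condition if the viscosity is isotropic. Ill-prepared data are treated in
\cite{Ma,CDGG}, and F.~Rousset \cite{Ro} replaced smallness by a spectral
condition. J.-Y.~Chemin, F.~Fanelli and I.~Gallagher \cite{CFG} treated
Ekman layers on a curved bottom. In these works the layers lie on a given
wall, where the velocity vanishes.

For a smooth and strictly stable stratification, the quasi-geostrophic limit
was justified by A.~Bourgeois and J.~Beale \cite{BB} and, with Ekman layers,
by B.~Desjardins and E.~Grenier \cite{DG}. It leads to the continuously
stratified model. D.~Bresch and B.~Desjardins \cite{BD} obtained the
one-layer model from a viscous shallow water system, in which columnar
motion is built in. The multi-layer model itself is studied in \cite{Co,Ch}.

Much less is known about the passage from a fluid with sharp density
variations to a layered model. The obstruction is the Kelvin--Helmholtz
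instability, which makes the two-fluid Euler equations ill-posed in Sobolev
spaces without surface tension (see \cite{La}). M.~Adim, R.~Bianchini and
V.~Duch\^ene \cite{ABD} justified the bilayer shallow water system, starting
from hydrostatic equations regularized by a thickness diffusivity.
T.~Fradin \cite{Fr} proved convergence for the linearized non-hydrostatic
Euler equations without shear. He gave numerical evidence that, for inviscid
non-rotating fluids, shear prevents such a result. To our knowledge, no
derivation of $(QG)$ with $N\ge2$ from the three-dimensional equations was
available.

\subsection{Statement of the main results}

We measure the distance from $(u,\rho)$ to a layered state, with velocity
$U$ and interfaces $Z_j=z_j+\e\eta_j(x_\h)$, by the relative energy
\begin{gather*}
E(u,\rho\,|\,U,\eta)=\frac12\|u-U\|^2+V(\rho\,|\,\eta),\\
V(\rho\,|\,\eta)=\frac1{\e^2}\sum_{j=1}^{N-1}g_j\int_\Omega
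|\rho_j-\mathbf 1_{z<Z_j}|\,|z-Z_j|\,dx .
\end{gather*}
If $\rho$ has sharp interfaces $z_j+\e\eta_j'$, then
$V=\frac12\sum g_j\|\eta_j'-\eta_j\|^2$.

\begin{theo}\label{t:fixed}
Fix $\nu\in]0,1]$, $\psi^\ini\in C^\infty(\T^2)^N$ and $T,A>0$. There are
$\e_0,C>0$ such that, for $\e\le\e_0$, every weak solution of $(B_\e)$ with
\[
E\big(u^\ini,\rho^\ini\,|\,\bar u(0),h(0)\big)\le A\e
\]
satisfies
\begin{equation}\label{main}
\sup_{0\le t\le T}E\big(u(t),\rho(t)\,|\,\bar u(t),h(t)\big)\le C\e .
\end{equation}
\end{theo}

The second result is uniform with respect to $\nu$.

\begin{theo}\label{t:iso}
There is an absolute constant $\theta_0>0$ with the following property. Let
$\psi^\ini\in C^\infty(\T^2)^N$. For small $\e$ and $\nu\in[\beta\e,1]$
there are $U^\ini\in\cV$ and smooth $\eta^\ini$, with
\[
\|U^\ini-\bar u(0)\|=O(\sqrt\e),\qquad\|\eta^\ini-h(0)\|_{L^\infty}=O(\e),
\]
and for every $T>0$ there are $\e_0,\theta_1,C>0$, independent of $\nu$,
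such that the following holds. If $\e\le\e_0$ and
\begin{equation}\label{Re}
M:=\|\bar u\|_{L^\infty([0,T]\times\Omega)}\le\theta_0\sqrt{\nu/\e},
\end{equation}
then \eqref{main} holds for every weak solution of $(B_\e)$ with
\[
E(u^\ini,\rho^\ini\,|\,U^\ini,\eta^\ini)\le\theta_1(\e\nu)^2 .
\]
\end{theo}

Let us comment on these statements. In Theorem \ref{t:fixed} one may take
$u^\ini=\bar u(0)$ and sharp interfaces $z_j+\e h_j(0)$. One may also
replace the interfaces by smooth transitions of thickness $O(\e^{3/2})$, so
the result includes a nonlinear sharp stratification limit in the presence
of shear.

Condition \eqref{Re} holds for any limit flow if $\nu/\e\to\infty$. For
$\nu=\beta\e$ it says that the Reynolds number $M/\sqrt\beta$ of the Ekman
layers is small, as in \cite{GM,CFG}. Theorem \ref{t:iso} then gives the
layered model with friction as a limit of the Boussinesq equations with the
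usual Laplacian.

The rate in \eqref{main} is optimal as soon as $\bar u_1\not\equiv0$. Indeed,
the trace inequality on $\{z=0\}$ gives
$\|\bar u_1\|^2\le C\|u-\bar u\|(\|u-\bar u\|+\|\partial_zu\|)$, and
$\e\int_0^T\|\partial_zu\|^2$ is bounded by the energy inequality.

We do not treat ill-prepared data or non-Boussinesq fluids. The data of
Theorem \ref{t:iso} must already contain the Ekman layers and their first
correctors, and we do not claim that the threshold $(\e\nu)^2$ is sharp.

The proof follows the weak-strong scheme of \cite{GM,CDGG,CFG}: an
approximate solution with Ekman layers is used as a test function, and the
shear in the wall layers is absorbed through a Hardy-type inequality. That
inequality fails at an interface, where the error does not vanish. We
therefore let the interfacial layers follow the true fluid, by convolving
the density of the weak solution with the Green function of the Ekman
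equation. The Kelvin--Helmholtz term then becomes a commutator of the kind
used in \cite{DL}. This correction is related to Alinhac's good unknown
\cite{Al}. Weighted volume errors, and corrections of the test field that
depend on the weak solution, were used for two-phase flows with surface
tension by J.~Fischer and S.~Hensel \cite{FH}. Our correction leaves a
Coriolis term which loses derivatives. We remove it by adding a quadratic
form to the energy, in the spirit of normal forms \cite{Sh}.

\subsection*{Structure of the paper}
Section \ref{s:proof} reduces both theorems to two propositions. The one on
stability is prepared in Section \ref{s:corr} and proved in Sections
\ref{s:iso} and \ref{s:fixed}. The approximate solutions are constructed in
Section \ref{s:app}. Two lemmas are proved in the appendices.

\section{Proof of Theorems \ref{t:fixed} and \ref{t:iso}}\label{s:proof}

From now on $t\in[0,T]$ and $\e$ is small. The constants in $\lesssim$ and
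$O(\cdot)$ may depend on $T,\psi^\ini,\beta,z_j,g_j$. They depend on $\nu$
only in the setting of Theorem \ref{t:fixed}.

Horizontal vectors are identified with complex numbers, so that
$a^\perp=ia$, and a dot denotes the real scalar product. Velocities are
extended by $0$ to $\T^2\times\R$. The $\rho_j$ are extended by $1$ for $z<0$
and by $0$ for $z>H$. The norm of $L^p_\h L^q_z$ is computed in $z$ first.
We set
\[
\mu=\frac{1+i}{\sqrt{2\beta}},\qquad
G_\ell(z)=\frac\mu{2\ell}e^{-\mu|z|/\ell},\qquad
\widehat{G_\ell}(m)=\frac1{1-i\beta\ell^2m^2},
\]
and $b_j=\bar u_j-\bar u_{j+1}=ig_j\nabla_\h h_j$.

The first proposition provides the approximate solutions.

\begin{prop}\label{p:app}
There are a Lipschitz field $U$, with $U(t)\in\cV$, and smooth functions
$\eta_j(t,x_\h)$, whose initial values do not depend on $T$, with the
following properties. Let
\[
Z_j=z_j+\e\eta_j,\qquad\bar\rho_j=\mathbf 1_{z<Z_j},\qquad
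\bar r=\sum_jb_j\bar\rho_j .
\]
\begin{itemize}
\item[(a)] $\eta_j=h_j+O(\e)$ in $C^2([0,T]\times\T^2)$, and
\[
\|\nabla_\h U\|_{L^\infty}+\e\|\partial_zU\|_{L^\infty}
+\sqrt\e\|\partial_zU\|_{L^\infty_\h L^2_z}\lesssim1 .
\]
\item[(b)] $(\partial_t+U\cdot\nabla)(z-Z_j)=0$ on $\{z=Z_j\}$.
\item[(c)] For $\Psi\in\cV$, the residual
\[
\langle R,\Psi\rangle=\int\Big(\partial_tU+U\cdot\nabla U+\frac1\e e_3\wedge U
+\frac1{\e^2}\sum_jg_j\bar\rho_je_3\Big)\cdot\Psi+D(U,\Psi)
\]
satisfies $|\langle R,\Psi\rangle|\lesssim\e^3\|\nabla\Psi\|$.
\item[(d)] In $L^\infty$,
$U=(\bar u_N+G_\e*_z\bar r+U_{\rm wall},0)+O(\e)$, where
\[
U_{\rm wall}=-\bar u_1e^{-\mu z/\e}-\bar u_Ne^{-\mu(H-z)/\e}.
\]
In particular $\|U-\bar u\|_{L^\infty_\h L^2_z}\lesssim\sqrt\e$.
\end{itemize}
\end{prop}

Given a weak solution $(u,\rho)$, we write
\[
w=u-U,\qquad\sigma_j=\rho_j-\bar\rho_j,\qquad V=V(\rho\,|\,\eta),\qquad
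E=\tfrac12\|w\|^2+V .
\]
The second proposition is a stability estimate. Put $\gamma=1/60$ and
\[
E_*=\e^{1-\gamma}\ \text{ for Theorem \ref{t:fixed}},\qquad
E_*=(\e\nu)^2\ \text{ for Theorem \ref{t:iso}}.
\]

\begin{prop}\label{p:stab}
Assume that $\nu$ is fixed, or that \eqref{Re} holds, according to the case.
There is an absolutely continuous function $\Theta$ on $[0,T]$ such that
$\Theta(0)\lesssim E(0)$, $E(t)\lesssim\Theta(t)$ for all $t$, and
\[
\Theta'\le C(E+\e^5)\quad\text{at almost every time where }E\le E_* .
\]
\end{prop}

We also need an elementary lemma. Let $d=\frac14\min H_j$. We may assume
that $\e|\eta_j|\le d/2$.

\begin{lemma}\label{l:mass}
We have
\begin{equation}\label{mass}
\|\sigma_j\|_{L^2_\h L^1_z}+\|\mathbf 1_{|z-z_j|\ge d}\,\sigma_j\|
\lesssim\e V^{1/2}.
\end{equation}
Moreover $V(\rho\,|\,h)\lesssim V+\e^2$ and $V\lesssim V(\rho\,|\,h)+\e^2$.
\end{lemma}

\begin{proof}
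Since $|\sigma_j|\le1$, we have
$(\int|\sigma_j|\,dz)^2\le4\int|\sigma_j||z-Z_j|\,dz$. Also
$\sigma_j^2\le(2/d)|\sigma_j||z-Z_j|$ where $|z-z_j|\ge d$. This gives
\eqref{mass}. Next, $|\sigma_j||z-Z_j|=\sigma_j(z-Z_j)$, whence
\[
V(\rho\,|\,h)=V+\sum_jg_j\int_{\T^2}\Big(\frac12(h_j-\eta_j)^2
-\frac{h_j-\eta_j}\e\int\sigma_j\,dz\Big)dx_\h .
\]
We conclude by \eqref{mass} and by exchanging the roles of $h$ and $\eta$.
\end{proof}

\begin{proof}[Proof of the theorems, admitting Propositions \ref{p:app}
and \ref{p:stab}]
By Proposition \ref{p:stab}, Gr\"onwall's lemma and the continuity of
$\Theta$, there is $C_1$ such that
\begin{equation}\label{stab}
C_1(E(0)+\e^5)\le E_*\quad\Longrightarrow\quad
\sup_{[0,T]}E\le C_1(E(0)+\e^5).
\end{equation}
In Theorem \ref{t:fixed}, Lemma \ref{l:mass} and (d) give $E(0)=O(\e)$, so
\eqref{stab} applies for small $\e$. In Theorem \ref{t:iso} we take
$(U^\ini,\eta^\ini)=(U,\eta)_{|t=0}$ and $\theta_1=1/(2C_1)$. Then
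\eqref{stab} applies because $E_*\ge\beta^2\e^4$. In both cases
$E\lesssim\e$ on $[0,T]$, and \eqref{main} follows from Lemma \ref{l:mass}
and (d).
\end{proof}

\section{The moving Ekman layers and the relative energy}\label{s:corr}

This section contains the part of the proof of Proposition \ref{p:stab}
which is common to both cases. The Fourier variable on $\T^2\times\R$ is
$\xi=(\xi_\h,m)$. We write $k=(1+|\xi_\h|^2)^{1/2}$,
$\langle\xi\rangle=(k^2+m^2)^{1/2}$ and $\Lambda^2=1-\Delta$. The operator
$\Delta_\h^{-1}$ is zero on the mode $\xi_\h=0$.

\subsection{The corrector}

Fix an even $J\in C_c^\infty(\R^2)$, supported in the unit disc, with
$J\ge0$ and $\int J=1$. We define
\[
K_{\kappa,\ell}(x)=\kappa^{-2}J(x_\h/\kappa)\,G_\ell(z),\qquad
K=K_{\kappa,\e}\quad\text{with}\quad
\kappa=\frac{\theta_0\sqrt{\beta\e\nu}}{1+M}\,\cdotp
\]
Thus $\kappa\approx\sqrt{\e\nu}$ and $\e\lesssim\kappa\lesssim\sqrt\e$.
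Kernels act on horizontal fields by complex multiplication, so the adjoint
of $K*$ is $\bar K*$. We have $\|K*f-f\|\lesssim\sqrt\e D(f)^{1/2}$ and
$\|\partial_z(K*f-f)\|\lesssim\e^{-1/2}D(f)^{1/2}$, and the same holds for
$\bar K$. Since $\|f\|_{L^2_\h L^\infty_z}^2\le\|f\|\|\partial_zf\|$, it
follows that
\begin{equation}\label{trace}
\|\bar K*f-f\|_{L^2_\h L^\infty_z}\lesssim D(f)^{1/2}.
\end{equation}

Let $\cM$ be a Fourier multiplier on horizontal fields, whose matrix symbol
is $O((1+\kappa^2k^2+\e^2m^2)^{-1})$. It will be $K*$ in Section \ref{s:iso}
and a modification of $K*$ in Section \ref{s:fixed}. Since
$\|\hat f(\cdot,m)\|_{\ell^2}\lesssim\|f\|_{L^2_\h L^1_z}$ for each $m$,
Plancherel's theorem gives
\begin{equation}\label{M}
\e^{-1/2}\|\cM f\|+D(\cM f)^{1/2}+\e^{-1}\|\cM f\|_{H^{-1}}
\lesssim\e^{-1}\|f\|_{L^2_\h L^1_z}.
\end{equation}
Let $\chi\in C_c^\infty(]0,H[;[0,1])$ be equal to $1$ on $[2d,H-2d]$. We set
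\begin{gather*}
r=\sum_jb_j\rho_j,\qquad s=r-\bar r=\sum_jb_j\sigma_j,\qquad F=\cM s,\\
Y=\Lambda^{-2}(F,0),\qquad W=\curl(\chi\curl Y).
\end{gather*}
The field $W$ is divergence free and vanishes near the walls. Expanding it,
we find
\begin{equation}\label{W}
W=\chi(F,0)+\nabla\pi+SF,\qquad\pi=\chi\dive Y,\qquad
W_3=\chi\partial_z\dive_\h\Lambda^{-2}F,
\end{equation}
where $SF=-\chi Y-\chi'(\dive Y)e_3+\chi'e_3\wedge\curl Y$. The operator $S$
is bounded from $H^{-1}$ to $L^2$. By \eqref{mass} and \eqref{M},
\begin{equation}\label{Wb}
\begin{gathered}
\|F\|+\|W\|+\|\nabla\pi\|\lesssim\sqrt\e V^{1/2},\qquad
\|\pi\|+\|SF\|\lesssim\e V^{1/2},\\
D(W)^{1/2}+\|W\|_{L^2_\h L^\infty_z}\lesssim V^{1/2}.
\end{gathered}
\end{equation}

By (b), $\bar\rho_j$ is transported by $U$. Hence
$\partial_t\sigma_j+\dive(\rho_jw+\sigma_jU)=0$, and
\begin{equation}\label{ds}
\begin{gathered}
\partial_ts+\sum_l\partial_l(rw_l+sU_l)=s_1,\\
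s_1=\sum_j\big(\sigma_j(\partial_t+U\cdot\nabla)b_j+\rho_jw\cdot\nabla b_j\big).
\end{gathered}
\end{equation}
With \eqref{M}, this gives
\begin{equation}\label{dF}
\|\cM(sU_l)\|\lesssim\sqrt\e V^{1/2},\qquad
\|\cM s_1\|+\|\partial_tF\|_{H^{-1}}\lesssim E^{1/2}.
\end{equation}
For fixed $\e$, the operator $\cM$ gains two derivatives. So
$W\in W^{1,\infty}(0,T;\cV)$ and, after regularization in time, $U+W$ is an
admissible test field.

\subsection{The relative energy inequality}

Let
\[
v=w-W,\qquad\mathcal E=\tfrac12\|v\|^2+V,\qquad\cD=E+D(v).
\]
By \eqref{Wb}, $\mathcal E\approx E$ and $D(w)\lesssim\cD$. Since
$\nu\ge\beta\e$, we have
$\|\nabla v\|+\|\nabla w\|\lesssim\e^{-1/2}\cD^{1/2}$.

\begin{lemma}\label{l:rel}
For all $t$, we have
$\mathcal E(t)+\int_0^tD(v)\le\mathcal E(0)+\int_0^t(I_0+I_1+I_2+I_3)$, where
\begin{align*}
I_0&=-\langle R,v\rangle-D(W,v)\\
&\qquad+\frac1{\e^2}\sum_jg_j\int\sigma_j
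\big((\partial_t+U\cdot\nabla)(z-Z_j)-\e W_\h\cdot\nabla_\h\eta_j\big),\\
I_1&=-\int\big(\partial_tW+U\cdot\nabla W+w\cdot\nabla(U+W)\big)\cdot v,\\
I_2&=-\frac1\e\int\Big(iW_\h+\sum_jg_j\sigma_j\nabla_\h\eta_j\Big)\cdot v_\h,
\qquad I_3=\frac1{\e^2}\sum_jg_j\int\sigma_jW_3 .
\end{align*}
\end{lemma}

\begin{proof}
Put $\mathcal U=U+W$. We combine the energy inequality, the momentum
equation tested with $\mathcal U$, and the identity for
$\frac{d}{dt}\|\mathcal U\|^2$. This shows that
$\frac12\|v(t)\|^2-\frac12\|v(0)\|^2+\int_0^tD(v)$ is at most the time
integral of
\[
-\int\Big(\partial_t\mathcal U+u\cdot\nabla\mathcal U
+\frac1\e e_3\wedge\mathcal U+\frac1{\e^2}\rho e_3\Big)\cdot v-D(\mathcal U,v).
\]
This expression equals
\[
-\langle R,v\rangle-D(W,v)+I_1-\frac1\e\int iW_\h\cdot v_\h
-\frac1{\e^2}\sum_jg_j\int\sigma_jv_3 .
\]
Next we test the equation for $\rho_j$ with $z-Z_j$. As
$\bar\rho_j(z-Z_j)=\min(z-Z_j,0)$ and $u\in\cV$, we obtain
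\[
\frac{dV}{dt}=\frac1{\e^2}\sum_jg_j\int\sigma_j(\partial_t+u\cdot\nabla)(z-Z_j).
\]
We insert $u=U+W+v$ and add the two relations. The terms in $\sigma_jv_3$
cancel.
\end{proof}

We call a quantity \emph{negligible} if, for each $\delta>0$ and all small
$\e$, its modulus is at most $\delta D(v)+C_\delta(E+\e^5)$ at the times
where $E\le E_*$. We write $X\simeq X'$ if $X-X'$ is negligible. For
instance $E^{1/2}\cD^{1/2}$, $E^{1/4}\cD^{3/4}$,
$\sqrt\e E^{1/2}\|\nabla v\|$ and $\e^3\|\nabla v\|$ are negligible, and so
is $\e^\alpha\cD$ for $\alpha>0$.

\emph{The term $I_0$.} By (a) and $\partial_zU_3=-\dive_\h U_\h$, the
function $(\partial_t+U\cdot\nabla)(z-Z_j)$ has a bounded $z$-derivative. By
(b), it is $O(|z-Z_j|)$, and its contribution is $O(V)$. Together with (c),
\eqref{mass} and \eqref{Wb}, this shows that $I_0\simeq0$.

\emph{The term $I_1$.} Let $f=\cM^*(\chi v_\h)$. In $\int\partial_tW\cdot v$,
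the gradient part of \eqref{W} drops out, and $S\partial_tF$ contributes
$O(E)$. By \eqref{ds} and \eqref{dF},
\[
\int\partial_tW\cdot v\simeq\int\partial_tF\cdot\chi v_\h
\simeq\int r\cdot(w\cdot\nabla f).
\]
In the other terms of $I_1$ we integrate by parts, so that the derivative
falls on $v$. Any term bounded by $C\|W\|\|\nabla v\|$ is negligible. Hence
\begin{equation}\label{I1}
I_1\simeq\int U\cdot(v\cdot\nabla v)-\int r\cdot(v\cdot\nabla f)
+\int W\cdot(w\cdot\nabla v).
\end{equation}

\emph{The term $I_2$.} By (a),
$\sum g_j\sigma_j\nabla_\h\eta_j=-is+O(\e\sum|\sigma_j|)$. The remainder is
negligible by \eqref{mass}, since
$\|v\|_{L^2_\h L^\infty_z}\lesssim\|\partial_zv\|$. The fields $SF$ and
$(1-\chi)s$ are $O(\e V^{1/2})$ in $L^2$, so they contribute $O(E)$.
Finally, \eqref{mass} and \eqref{trace} give
\[
\frac1\e\Big|\int i(K*s-s)\cdot\chi v_\h\Big|\lesssim V^{1/2}\cD^{1/2}.
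\]
Therefore
\begin{equation}\label{I2}
I_2\simeq\frac1\e\int\pi\curl_\h v_\h-\frac1\e\int i(F-K*s)\cdot\chi v_\h .
\end{equation}

\emph{The term $I_3$.} It is handled by \eqref{W} and the next lemma, which
is proved in Appendix \ref{a:ker}. The gain comes from the oddness of the
kernel in $z$.

\begin{lemma}\label{l:ker}
If $\e\le\ell\le1$ and $\ell\lesssim\kappa'\le1$, then for each $j$
\[
\frac1{\e^2}\Big|\int\chi\sigma_j\,\partial_z\dive_\h\Lambda^{-2}
(K_{\kappa',\ell}*s)\Big|\lesssim V+\frac\e{\ell\kappa'^2}V^{3/2}.
\]
\end{lemma}

\subsection{The quadratic correction}

Let $\cR=\nabla_\h\Delta_\h^{-1}\curl_\h$, which is a multiplier of order
zero. In both cases we shall find that
\begin{equation}\label{I2y}
I_2\simeq-\frac1\e\int s\cdot\Delta_\h y,\qquad y=\mathcal Y\cR(\chi w_\h),
\end{equation}
where $\mathcal Y$ is a multiplier whose symbol is
$O(k^{-1}\langle\xi\rangle^{-2})$ for fixed $\e$, and
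\begin{equation}\label{y}
\|y\|_{L^2_\h L^\infty_z}+\|\nabla_\h y\|_{L^2_\h L^\infty_z}
\lesssim\cD^{1/2},\qquad\|\Delta_\h y\|\lesssim\|w\| .
\end{equation}
We now show how to cancel such a term. Choose $\chi_j(z)$ smooth, equal to
$1$ for $|z-z_j|\le d$ and supported in $|z-z_j|<2d$. Put
$b=\sum\chi_jb_j/g_j$ and
\[
Lw=\curl\curl\big((b\cdot y)e_3\big)
=\big(\nabla_\h\partial_z(b\cdot y),-\Delta_\h(b\cdot y)\big).
\]
The field $y$ depends on $w$ only through $\curl_\h(\chi w_\h)$. So the
$L^2$ adjoint $L^*$ takes values of the form $\chi(\nabla_\h^\perp\phi,0)$.
In particular $L^*w$ has no vertical component. For fixed $\e$, both $L$ and
$L^*$ map $\mathcal H$ into $\cV$, and they are smooth in time. Thus
$(w|Lw)$ is continuous in time. Since $\partial_tw\in L^{4/3}(0,T;\cV')$, it
is also absolutely continuous, by regularization in time. With
$\Psi=\e(L+L^*)w$, the equation for $w$ gives
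\[
\frac d{dt}\,\e(w|Lw)=\frac1\e\int\Big(\sum_jg_j\sigma_j\Big)
\Delta_\h(b\cdot y)+I_4,
\]
where
\begin{multline}\label{I4}
I_4=\e(w|(\partial_tL)w)-D(w,\Psi)-\langle R,\Psi\rangle\\
-\int\Big(w\cdot\nabla w+U\cdot\nabla w+w\cdot\nabla U
+\frac1\e e_3\wedge w\Big)\cdot\Psi .
\end{multline}
The terms of $\Delta_\h(b\cdot y)$ with a derivative on $b$ contribute
$O(V^{1/2}\cD^{1/2})$, by \eqref{mass} and \eqref{y}. Moreover
$g_jb-b_j$ vanishes for $|z-z_j|\le d$, so
$\|(\sum g_j\sigma_j)b-s\|\lesssim\e V^{1/2}$. Hence \eqref{I2y} and
\eqref{y} imply
\begin{equation}\label{cancel}
I_2+\frac d{dt}\,\e(w|Lw)\simeq I_4 .
\end{equation}

We define
\[
\Theta(t)=\mathcal E(0)+\e(w|Lw)(t)+\int_0^t\big(I_0+I_1+I_2+I_3-D(v)\big).
\]
By Lemma \ref{l:rel}, $\Theta\ge\mathcal E+\e(w|Lw)$. In view of
\eqref{cancel}, Proposition \ref{p:stab} follows once we choose $\cM$ and
$\mathcal Y$ so that \eqref{I2y} and \eqref{y} hold, together with
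\begin{equation}\label{goal}
\begin{gathered}
\e\|L\|_{L^2\to L^2}\to0,\qquad I_3\simeq0,\qquad I_4\simeq0,\\
|I_1|\le\tfrac12D(v)+\text{a negligible term}.
\end{gathered}
\end{equation}

\section{Proof of Proposition \ref{p:stab} under condition \eqref{Re}}
\label{s:iso}

We take $\cM=K*$ and work at a time where $E\le(\e\nu)^2\approx\kappa^4$.
Lemma \ref{l:ker} gives $|I_3|\lesssim V+\kappa^{-2}V^{3/2}\lesssim V$.
Moreover, by the Cauchy--Schwarz inequality in $\xi_\h$,
\begin{equation}\label{Winf}
\|F\|_{L^\infty}+\|W\|_{L^\infty}\lesssim\|\hat F\|_{L^1}
\lesssim(\e\kappa)^{-1}\|s\|_{L^2_\h L^1_z}
\lesssim\kappa^{-1}V^{1/2}\lesssim\sqrt\e .
\end{equation}

\subsection{The Kelvin--Helmholtz term}

By \eqref{Winf}, the last term of \eqref{I1} is negligible. The function
$G_\e*_z\bar r$ has a bounded horizontal gradient, so it equals
$K*\bar r+O(\kappa)=K*r+O(\sqrt\e)$. On the support of $1-\chi$, it also
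equals $\bar r+O(\e)$. Thus (d) becomes
\[
U=\big(\chi K*r+\bar u_N+(1-\chi)\bar r+U_{\rm wall},0\big)+O(\sqrt\e)
\quad\text{in }L^\infty .
\]
The remainder contributes $O(\sqrt\e\|v\|\|\nabla v\|)$ to \eqref{I1}. The
field $\bar u_N+(1-\chi)\bar r$ is uniformly Lipschitz, so it contributes
$O(\|v\|^2)$ after an integration by parts. Since $f=\bar K*(\chi v_\h)$, we
obtain
\begin{equation}\label{comm}
I_1\simeq\sum_{l=1}^3\int\chi\big((K*r)v_l-K*(rv_l)\big)\cdot\partial_lv_\h
+\int U_{\rm wall}\cdot(v\cdot\nabla v_\h).
\end{equation}

In the rest of this subsection, $C$ is an absolute constant. As the $\rho_j$
are ordered, $\bar u_N+r$ is a convex combination of the $\bar u_j$. So
$|r|\le2M$, and
\begin{align*}
\|(K*r)v_l-K*(rv_l)\|&\le2M\int|K(x')|\,\|v_l-v_l(\cdot-x')\|\,dx'\\
&\le CM\big(\kappa\|\nabla_\h v_l\|+\e\sqrt\beta\|\partial_zv_l\|\big).
\end{align*}
For $l=3$ we use $\partial_zv_3=-\dive_\h v_\h$. The sum in \eqref{comm} is
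then bounded by $CM(\kappa+\e\sqrt\beta)\|\nabla_\h v\|\|\nabla v\|$.

For the wall term we argue as in \cite{GM,CFG}. We have
\[
|v_\h|\le z^{1/2}\|\partial_zv_\h\|_{L^2_z},\qquad
|v_3|\le z^{1/2}\|\dive_\h v_\h\|_{L^2_z},
\]
and $\|z^{1/2}e^{-\mu z/\e}\|_{L^2_z}\le C\e\sqrt\beta$. Similar bounds hold
with $H-z$ in place of $z$. So this term is at most
$CM\e\sqrt\beta\|\nabla_\h v\|\|\partial_zv\|$.

Finally $\|\nabla_\h v\|\|\nabla v\|\le(\beta\e\nu)^{-1/2}D(v)$. By the
choice of $\kappa$ and by \eqref{Re}, the right-hand side of \eqref{comm} is
at most $C\theta_0D(v)$ in modulus. We fix $\theta_0=1/(2C)$.

\subsection{The Coriolis term}

Since $F=K*s$, only the first term of \eqref{I2} remains. Replacing $v$ by
$w$ in it costs $\e^{-1}\|\nabla\pi\|\|W\|\lesssim V$. Hence
\[
I_2\simeq-\frac1\e\int Y_\h\cdot\nabla_\h\curl_\h(\chi w_\h),
\]
which is \eqref{I2y} with $\mathcal Y=\Lambda^{-2}\bar K*$. We have
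$\|y\|_{H^2}\lesssim\|w\|$, so \eqref{y} holds. The operators $L$, $L^*$ and
$\partial_tL$ are uniformly bounded on $L^2$ and on $H^1$. Therefore
\[
\|\Psi\|\lesssim\e\|w\|,\qquad\|\nabla\Psi\|\lesssim\e\|\nabla w\| .
\]
The components of $Lw$ and $L^*w$ are finite sums of bounded functions times
convolutions of ${\rm Re}\,K$ or ${\rm Im}\,K$ with functions of $L^2$ norm
$O(\|w\|)$. As $\|K\|\lesssim\kappa^{-1}\e^{-1/2}$, we get
$\|\Psi\|_{L^\infty}\lesssim\sqrt\e\kappa^{-1}\|w\|\lesssim\sqrt\e$. Using
also $\|\nabla U\|_{L^\infty}\lesssim1/\e$ in \eqref{I4}, we find
\[
|I_4|\lesssim\|w\|^2+\sqrt\e\|w\|\|\nabla w\|+\sqrt\e\,\cD+\e^4\|\nabla w\| .
\]
This is negligible, and \eqref{goal} is proved.\qed

\section{Proof of Proposition \ref{p:stab} for a fixed horizontal viscosity}
\label{s:fixed}

Now $\kappa\approx\sqrt\e$, and we only know that $E\le\e^{1-\gamma}$. The
choice $\cM=K*$ would make $I_3$ too large. Since $I_3$ depends only on
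$\dive_\h F$, we cut down that part of $F$. The horizontal viscosity will
control what has been removed.

\subsection{The choice of the corrector}

Let
\[
Q=k^2+\e m^2,\qquad\tn f=\|Q^{1/2}\hat f\|,
\]
so that $\tn v^2+\tn w^2\lesssim\cD$. We take $\kappa_1=\e^{1/5}$,
$\kappa_2=\e^{11/40}$, $\ell=\e^{17/20}$, and
\begin{gather*}
P=K-K_{\kappa_1,\e}-K_{\kappa_2,\ell}+K_{\kappa_1,\ell},\qquad
\mathbb Q=\nabla_\h\Delta_\h^{-1}\dive_\h,\\
\cM s=K*s-\mathbb Q(P*s).
\end{gather*}
Then $\dive_\h F=\dive_\h((K-P)*s)$. Since
$\kappa_1^{-2}=\e\ell^{-1}\kappa_2^{-2}=\e^{-2/5}$, Lemma \ref{l:ker} gives
\[
|I_3|\lesssim V+\e^{-2/5}V^{3/2}\lesssim V .
\]
The symbol of $P$ is
\[
\hat P=\big(\hat J(\kappa\xi_\h)-\hat J(\kappa_2\xi_\h)\big)\widehat{G_\e}
+\big(\hat J(\kappa_2\xi_\h)-\hat J(\kappa_1\xi_\h)\big)
\big(\widehat{G_\e}-\widehat{G_\ell}\big).
\]
As $J$ is even, $|\hat P|\lesssim\kappa_2^2k^2+\kappa_1\ell k|m|$. We have
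$\kappa_2^2=\e^{1/2+3\gamma}$ and $\kappa_1\ell=\e^{1+3\gamma}$. Each of the
four kernels in $P$ also has symbol $O((1+\e Q)^{-1})$. Hence $\cM$ is
admissible, and
\begin{equation}\label{P}
|\hat P|\lesssim\min\big\{(1+\e Q)^{-1},\ \e^{3\gamma}k(\e Q)^{1/2}\big\}.
\end{equation}
In particular $|\hat P|^2/(k^2Q)\lesssim\min\{(\e m^2)^{-1},\e^{1+6\gamma}\}$,
and $|\hat P|^2/Q\lesssim\min\{(\e m^2)^{-1},\e^{1+6\gamma}k^2\}$. Integrating
in $m$, we get
\begin{equation}\label{Pint}
\int\sup_{\xi_\h}\frac{|\hat P|^2}{k^2Q}\,dm\lesssim\e^{3\gamma},\qquad
\int\frac{|\hat P|^2}Q\,dm\lesssim\e^{3\gamma}k .
\end{equation}

We shall use two anisotropic inequalities.

\begin{lemma}\label{l:tri}
For $a\in\cV$ and $f\in H^1(\T^2\times\R)$,
\begin{align}
\int|a\cdot\nabla f||c|&\lesssim\e^{-1/2}\tn a\,\tn f\,\|c\|_{L^4_\h L^2_z},
\label{tri1}\\
\int|a\cdot\nabla f||c|&\lesssim\e^{-1/2}\|a\|^{1/2}\tn a^{1/2}\,\tn f\,
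\|c\|_{L^\infty_\h L^2_z}.\label{tri2}
\end{align}
Moreover $\|c\|_{L^4_\h L^2_z}\lesssim\|k^{1/2}\hat c\|$.
\end{lemma}

\begin{proof}
Put $\tilde a=(\sqrt\e a_\h,a_3)$. Then
$a\cdot\nabla f=\e^{-1/2}\tilde a\cdot(\nabla_\h,\sqrt\e\partial_z)f$. Since
$\dive a=0$, we have $\|\tilde a\|_{H^1}\lesssim\tn a$. Now
\[
\|\tilde a\|^4_{L^4_\h L^\infty_z}\lesssim\|\tilde a\|_{L^6}^3
\|\partial_z\tilde a\|\lesssim\|\tilde a\|_{H^1}^4,\qquad
\|\tilde a\|^2_{L^2_\h L^\infty_z}\le\|\tilde a\|\|\partial_z\tilde a\| .
\]
H\"older's inequality gives \eqref{tri1} and \eqref{tri2}. The last claim
follows from Minkowski's inequality and $H^{1/2}(\T^2)\subset L^4(\T^2)$.
\end{proof}

\subsection{The Kelvin--Helmholtz term}

In \eqref{I1} we now have
\[
f=\bar K*(\chi v_\h)-\bar P*\mathbb Q(\chi v_\h),\qquad\tn f\lesssim\tn v .
\]
By \eqref{Wb}, $\|k^{1/2}\hat W\|\lesssim\e^{1/4}V^{1/2}$. Since $s$ is
bounded, \eqref{mass} gives $\|s\|_{L^4_\h L^2_z}\lesssim\sqrt\e V^{1/4}$.
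By \eqref{tri1},
\[
\Big|\int W\cdot(w\cdot\nabla v)\Big|+\Big|\int s\cdot(v\cdot\nabla f)\Big|
\lesssim\big(\e^{-1/4}V^{1/2}+V^{1/4}\big)\cD,
\]
which is negligible.

Let $r_\flat=\sum b_j\mathbf 1_{z<z_j}$, so that
$\bar u=(\bar u_N+r_\flat,0)$. Both $U-\bar u$ and $\bar r-r_\flat$ are
$O(\sqrt\e)$ in $L^\infty_\h L^2_z$. By \eqref{tri2}, they contribute
$O(E^{1/4}\cD^{3/4})$. The field $\bar u_N$ contributes $O(E)$. Integrating
by parts in $\{z<z_j\}$, we are left with
\[
I_1\simeq\int r_\flat\cdot\big(v\cdot\nabla(v_\h-f)\big)
\simeq\sum_j\int_{z=z_j}v_3\,b_j\cdot(v_\h-f)\,dx_\h .
\]
On $\{z=z_j\}$ we have
\[
v_\h-f=\big(\chi v_\h-\bar K*(\chi v_\h)\big)+\bar P*\mathbb Q(\chi v_\h).
\]
The first part contributes $O(E^{1/4}\cD^{3/4})$, by \eqref{trace} and
$\|v_3\|^2_{L^2_\h L^\infty_z}\lesssim\|v\|\tn v$. By the Cauchy--Schwarz
inequality in $m$ and \eqref{Pint}, the trace of the second part is
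$O(\e^{3\gamma/2}\tn v)$ in $H^{-1/2}(\T^2)$. The trace of $v_3$ is
$O(\|v_3\|_{H^1})=O(\tn v)$ in $H^{1/2}(\T^2)$. So the second part
contributes $O(\e^{3\gamma/2}\cD)$, and $I_1\simeq0$.

\subsection{The Coriolis term}

By \eqref{Wb}, the first term of \eqref{I2} is $O(V^{1/2}\|\nabla_\h v\|)$.
It is negligible because $\nu$ is fixed. The adjoint of $i\mathbb Q$ is
$\cR$, so the second term equals
\[
\frac1\e\int i\mathbb Q(P*s)\cdot\chi v_\h
=\frac1\e\int s\cdot\bar P*\cR(\chi v_\h).
\]
Replacing $v$ by $w$ costs $\e^{-1}\|P*s\|\|W\|\lesssim V$. We obtain
\eqref{I2y} with $\mathcal Y=-\Delta_\h^{-1}\bar P*$. The bounds \eqref{y}
follow from the first inequality of \eqref{Pint} and from
$|\hat P|\lesssim1$.

It remains to estimate $L$. Put $\omega=\langle\xi\rangle|\hat P|/k$. We have
$\langle\xi\rangle\le(Q/\e)^{1/2}$. A geometric mean of the two bounds in
\eqref{P}, with exponents $2/3$ and $1/3$, gives
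$|\hat P|\lesssim\e^\gamma k^{1/3}(\e Q)^{-1/2}$. From this and the second
bound in \eqref{P},
\begin{equation}\label{om}
\e k^{1/2}\omega\lesssim\e^\gamma,\qquad\omega\lesssim\e^\gamma Q .
\end{equation}
The weights $k$, $\langle\xi\rangle$ and $Q^{1/2}$ are $1$-Lipschitz and at
least $1$. By Peetre's inequality, multiplication by $\chi$, $b$ or
$\partial_tb$ is therefore uniformly bounded for the Fourier norms defined by
products of their powers. If $\lambda_1,\lambda_2$ are two such products, we
infer
\[
\|\lambda_1\widehat{Lw}\|\lesssim
\sup_\xi\Big(\frac{\lambda_1\omega}{\lambda_2}\Big)\|\lambda_2\hat w\| .
\]
The same holds for $\partial_tL$ and, by duality, for $L^*$. By \eqref{om},
the operators $\e L$ and $\e\partial_tL$ have norm $O(\e^\gamma)$ on $L^2$,
and
\[
\tn\Psi\lesssim\e^\gamma\tn w,\qquad
\|Q^{-1/2}\hat\Psi\|\lesssim\e^{1+\gamma}\tn w,\qquad
\|k^{1/2}\hat\Psi\|\lesssim\e^\gamma\|w\| .
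\]
The first two bounds also give $\|\Psi\|\lesssim\e^{1/2+\gamma}\tn w$.

We now go through \eqref{I4}. The first term and the residual are
negligible. The viscous and Coriolis terms are $O(\e^\gamma\cD)$. By (a) and
$\|w_3\|_{L^2_\h L^\infty_z}\lesssim\tn w$, we have
\[
\|U\cdot\nabla w+w\cdot\nabla U\|\lesssim\e^{-1/2}\tn w,
\]
so these two terms are $O(\e^\gamma\cD)$ as well. Finally, \eqref{tri1}
gives
\[
\Big|\int(w\cdot\nabla w)\cdot\Psi\Big|
\lesssim\e^{\gamma-1/2}E^{1/2}\cD\le\e^{\gamma/2}\cD .
\]
Hence $I_4\simeq0$, and \eqref{goal} is proved.\qed

\section{The construction of the approximate solutions}\label{s:app}

We prove Proposition \ref{p:app}. We first solve the problem in formal power
series of $\e$, treating $\nu\in[0,1]$ as a parameter. We then truncate the
series and restore the constraints exactly. The following lemma is proved in
Appendix \ref{a:QG}.

\begin{lemma}\label{l:QG}
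For smooth data, $(QG)$ has a global smooth solution, unique up to a common
function of time, which we fix by keeping $\sum_j\int\psi_j$ constant. The
same holds for its linearization at this solution, with zero data and a
smooth source $(f_j)$ such that $\sum_j\int f_j\,dx_\h=0$. On $[0,T]$, all
derivatives are bounded uniformly in $\nu\in[0,1]$.
\end{lemma}

\subsection{The profile equations}

Set $\eta_0=\eta_N=0$ and $\zeta_j=(z-Z_j)/\e$. In the layer
$Z_{j-1}<z<Z_j$, we look for a velocity and a pressure of the form
\begin{equation}\label{ansatz}
\begin{gathered}
\big(a_j+A_{j-1}+A_j,\ \e(c_j+B_{j-1}+B_j)\big),\\
\frac1\e(p_j+\Pi_{j-1}+\Pi_j)+\frac1{\e^2}\sum_{l=j}^{N-1}g_l(z_l-z).
\end{gathered}
\end{equation}
All the unknowns, including the $\eta_j$, are series in $\e$ with
coefficients smooth in $(t,x_\h)$. Those of $(a_j,c_j,p_j)$ are polynomial
in $z$. Those of $(A_j,B_j,\Pi_j)$ are functions of $\zeta=\zeta_j$ on each
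half-line $\pm\zeta\ge0$ (one half-line at a wall). They are smooth, and
rapidly decreasing with all their derivatives. We drop the index $j$ when
possible.

With $\cT=\partial_t+a\cdot\nabla_\h+\e c\partial_z-\nu\Delta_\h
-\beta\e\partial_z^2$, the interior equations are
\begin{equation}\label{int}
ia+\nabla_\h p+\e\cT a=0,\qquad\partial_zp+\e^2\cT c=0,\qquad
\partial_zc=\curl_\h\cT a .
\end{equation}
The curl of the first one is $\dive_\h a=-\e\curl_\h\cT a$, so the third one
expresses incompressibility.

Near $z=Z_j$, put $\nabla'=\nabla_\h-\nabla_\h\eta_j\,\partial_\zeta$ and
\[
\cT'=\partial_t-\partial_t\eta_j\,\partial_\zeta+(a+A)\cdot\nabla'
+(c+B)\partial_\zeta-\nu\nabla'\cdot\nabla' .
\]
The boundary layer equations are
\begin{equation}\label{bl}
\begin{gathered}
iA-\beta\partial_\zeta^2A+\nabla'\Pi
+\e\big(\cT'A+A\cdot\nabla_\h a+\e B\partial_za\big)=0,\\
\partial_\zeta\Pi=\e^2\beta\partial_\zeta^2B
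-\e^3\big(\cT'B+A\cdot\nabla_\h c+\e B\partial_zc\big),\\
\dive_\h A+\partial_\zeta(B-A\cdot\nabla_\h\eta_j)=0 .
\end{gathered}
\end{equation}
Here the interior terms are those of the layer on the relevant side,
evaluated at $z=z_j+\e(\eta_j+\zeta)$.

Let $[\,\cdot\,]$ denote the value just above an interface minus the value
just below. Continuity of the velocity and of the stress is imposed through
\begin{equation}\label{jump}
[a+A]=0,\qquad[\e\partial_za+\partial_\zeta A]=0,\qquad[p+\Pi]=-g_j\eta_j .
\end{equation}
At the walls we require $a+A=0$ instead. On each side of each surface we
also impose the kinematic condition
$c+B=\partial_t\eta_j+(a+A)\cdot\nabla_\h\eta_j$. By the last equation of
\eqref{bl}, it reads
\begin{equation}\label{kin}
c=\partial_t\eta_j+a\cdot\nabla_\h\eta_j-\dive_\h\int_0^{\pm\infty}A_j\,d\zeta
\qquad\text{at }\zeta=0^\pm .
\end{equation}
The third equation of \eqref{int} is compatible with \eqref{kin} at both
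ends of the $j$-th layer if and only if
\begin{multline}\label{solv}
\int_{Z_{j-1}}^{Z_j}\curl_\h\cT a_j\,dz=\partial_t(\eta_j-\eta_{j-1})
+a_j(Z_j)\cdot\nabla_\h\eta_j\\
-a_j(Z_{j-1})\cdot\nabla_\h\eta_{j-1}+\dive_\h\Phi_j,
\end{multline}
where $\Phi_j=\int_{-\infty}^0A_j\,d\zeta+\int_0^\infty A_{j-1}\,d\zeta$.

\subsection{The terms of order $n$}

Suppose that the coefficients of order less than $n$ have been found. Dots
will stand for terms determined by them, which vanish if $n=0$.

The second equation of \eqref{bl} determines $\Pi^n$, with $\Pi^0=\Pi^1=0$.
The first two equations of \eqref{int} and the pressure jump give
\[
p_j^n=\psi_j^n+\cdots,\qquad a_j^n=\nabla_\h^\perp\psi_j^n+\cdots,\qquad
\eta_j^n=\frac{\psi_j^n-\psi_{j+1}^n}{g_j}+\cdots,
\]
where the functions $\psi_j^n(t,x_\h)$ are still free. The first equation of
\eqref{bl} reads $iA^n-\beta\partial_\zeta^2A^n=\cdots$. On each half-line
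it has a rapidly decreasing solution, unique up to a multiple of
$e^{-\mu|\zeta|}$. These multiples are fixed by \eqref{jump} or by the wall
condition. With the conventions of $(QG)$ for $\psi^n_0$ and $\psi^n_{N+1}$,
\begin{equation}\label{An}
A_j^n=\pm\frac12e^{-\mu|\zeta|}\nabla_\h^\perp(\psi_j^n-\psi_{j+1}^n)+\cdots
\qquad\text{for }\pm\zeta>0 .
\end{equation}
Since $1/\mu=\sqrt{2\beta}(1-i)/2$, it follows that
\[
\dive_\h\Phi_j^n=\frac{\sqrt{2\beta}}4\Delta_\h
(\psi^n_{j+1}-2\psi^n_j+\psi^n_{j-1})+\cdots .
\]
The term of order $n$ in \eqref{solv} does not involve $c^n$. For $n=0$ it is
exactly $(QG)$, and we take $\psi^0=\psi$. For $n\ge1$ it is the linearized
system for $\psi^n$, with a known source $(f_j)$.

Let us check the condition on the source. For any $\psi^n$, the first two
equations of \eqref{int} can also be solved at order $n+1$, because $c^n$
does not enter them. Then $\dive_\h a=-\e\curl_\h\cT a$ modulo $\e^{n+2}$.
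Hence $\e$ times the right-hand side minus the left-hand side of
\eqref{solv} equals, modulo $\e^{n+2}$,
\[
\partial_t(Z_j-Z_{j-1})+\dive_\h\Big(\int_{Z_{j-1}}^{Z_j}a_j\,dz+\e\Phi_j\Big).
\]
The integral of this quantity over $\T^2$, summed over $j$, is zero. Taking
$\psi^n=0$, we get $\sum_j\int f_j=0$. Lemma \ref{l:QG} thus provides
$\psi^n$, with zero initial value. The same identity then shows that each
$\int\eta_j^n\,dx_\h$ is constant in time.

Finally $c^n$ is given by \eqref{int} and by \eqref{kin} at the bottom of
each layer. The condition at the top follows from \eqref{solv}. The last
equation of \eqref{bl} gives $B^n$. This completes the induction.

\subsection{Truncation and the exact constraints}

We truncate all the series after order $4$, and call $U^\flat$ the resulting
velocity \eqref{ansatz}. We write $\mathcal O(\e^n)$ for a function whose
derivatives $\partial_{t,x_\h}^\alpha(\e\partial_z)^l$ are all $O(\e^n)$ in
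each layer. Note that the boundary layer profiles are $\mathcal O(1)$, since
$\nabla_\h\zeta_j=-\nabla_\h\eta_j$.

Equations \eqref{int}--\eqref{kin} are polynomial in $\e$, so they now hold
up to $\mathcal O(\e^5)$. Profiles attached to different surfaces interact
only through terms $\mathcal O(\e^\infty)$. Therefore, in each layer,
$\dive U^\flat=\mathcal O(\e^5)$ and the momentum equation holds up to
$\mathcal O(\e^3)$. The mass defect
\[
\delta_j=\partial_t(Z_j-Z_{j-1})+\dive_\h\int_{Z_{j-1}}^{Z_j}U_\h^\flat\,dz
\]
is $\mathcal O(\e^5)$ and has zero mean.

In each layer we add to $U^\flat_\h$ a polynomial of degree two in $z$. Its
two end values are chosen so that the sum $U_\h$ vanishes at the walls, and
equals on each interface the mean of the two traces of $U_\h^\flat$. Its
integral over the layer is chosen to be $-\nabla_\h\Delta_\h^{-1}\delta_j$.
We then define
\[
U_3=-\int_0^z\dive_\h U_\h\,dz' .
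\]
The field $U$ is Lipschitz, divergence free and smooth in each layer, and
$U-U^\flat=\mathcal O(\e^5)$. By construction
$\partial_tZ_j+\dive_\h\int_0^{Z_j}U_\h\,dz=0$. For $j<N$ this is (b), and for
$j=N$ it says that $U_3=0$ at $z=H$.

In each layer, $U$ still satisfies the momentum equation up to $O(\e^3)$.
Across the interfaces, the jumps of the pressure and of $\partial_zU_\h$ are
$O(\e^4)$ by \eqref{jump}. So is the jump of $\nabla U$, because $U$ is
continuous and divergence free. Integration by parts in each layer and the
trace inequality give (c).

Property (a) follows from the form \eqref{ansatz}. Lastly,
\[
G_\e*_z\bar\rho_j=\bar\rho_j\pm\tfrac12e^{-\mu|\zeta_j|}
\qquad\text{for }\pm\zeta_j>0,
\]
so (d) follows from \eqref{An} with $n=0$.\qed

\appendix

\section{Proof of Lemma \ref{l:ker}}\label{a:ker}

Let $\mathcal G$ be the Green function of $1-\Delta$ on $\T^2\times\R$, and
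let $|x_\h|$ denote the distance to $0$ in $\T^2$. We have
$|\nabla^n\mathcal G(x)|\lesssim|x|^{-1-n}$ and $\nabla\mathcal G\in L^1$. The
kernel $\mathcal K=\nabla_\h\partial_z\mathcal G*K_{\kappa',\ell}$ is odd in
$z$. We claim that
\begin{equation}\label{kb}
|\partial_z\mathcal K(x)|\lesssim\phi(x_\h):=
\frac{\kappa'}{\ell(\kappa'+|x_\h|)^4},\qquad
|\mathcal K(x)|\lesssim1\quad\text{for }|z|\ge d .
\end{equation}

First, $|\partial_z\mathcal K|\lesssim\|k\hat K_{\kappa',\ell}\|_{L^1}
\lesssim\ell^{-1}\kappa'^{-3}$. For $|x_\h|\ge2\kappa'$, the support of $J$
gives $|\partial_z\mathcal K|\lesssim|x_\h|^{-4}$. As $\ell\lesssim\kappa'$,
the first bound follows. For the second one, we split $K_{\kappa',\ell}$ at
$|z|=d/2$. The inner part has bounded $L^1$ norm and only meets
$\nabla^2\mathcal G$ away from its singularity. On the outer part we put the
derivative $\nabla_\h$, which gives a function of size
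$\kappa'^{-3}\ell^{-1}e^{-c/\ell}\lesssim1$, and we use
$\partial_z\mathcal G\in L^1$. This proves \eqref{kb}.

Let $d_j(x)=|z-Z_j(x_\h)|$. For all $j,l$ and all $x,x'$, we have
\begin{equation}\label{kb2}
|\mathcal K(x-x')|\lesssim1+\big(d_j(x)+d_l(x')+\e|x_\h-x_\h'|\big)
\phi(x_\h-x_\h').
\end{equation}
Indeed, this is clear if $|z-z'|\ge d$. Otherwise we use
$|\mathcal K(x-x')|\lesssim|z-z'|\phi(x_\h-x'_\h)$, which holds by oddness.
If $j=l$, then $|z-z'|\le d_j(x)+d_j(x')+C\e|x_\h-x_\h'|$. If $j\ne l$, then
$d_j(x)+d_l(x')\ge3d-|z-z'|\ge|z-z'|$.

We integrate \eqref{kb2} against $|\sigma_j(x)||\sigma_l(x')|$. We use
\eqref{mass}, the bound $\int|\sigma_j|d_j\lesssim\e^2V$, and
\[
\|\phi\|_{L^2(\T^2)}\lesssim\ell^{-1}\kappa'^{-2},\qquad
\big\||x_\h|\phi\big\|_{L^1(\T^2)}\lesssim\ell^{-1}.
\]
By Young's inequality in $x_\h$, the result is at most a constant times
\[
\Big(1+\frac\e\ell\Big)\e^2V+\e^2V\cdot\frac1{\ell\kappa'^2}\cdot\e V^{1/2}.
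\]
Since $|s|\lesssim\sum|\sigma_l|$ and $\e\le\ell$, the lemma follows.\qed

\section{Proof of Lemma \ref{l:QG}}\label{a:QG}

The argument is the usual one for the two-dimensional Euler equations (see
\cite{MB}, and \cite{Co,Ch} for layered models). The map $\psi\mapsto q$ is
elliptic and symmetric, and
\[
-\sum_j\int\psi_jq_j=\sum_jH_j\|\nabla_\h\psi_j\|^2+\sum_jg_j\|h_j\|^2 .
\]
Its kernel consists of the common constants, and its range is defined by
$\sum_j\int q_j=0$. Modulo the kernel,
$\|\psi\|_{H^{n+2}}\lesssim\|q\|_{H^n}$. Since
$H_j\Delta_\h\psi_j=q_j+h_j-h_{j-1}$, we also have
$\|\Delta_\h\psi\|_{L^\infty}\lesssim\|q\|_{L^\infty}$. The system takes the
form
\[
\partial_tq_j+\bar u_j\cdot\nabla_\h q_j-\nu\Delta_\h q_j=(\mathcal Bq)_j,
\]
where $(\mathcal Bq)_j$ is a linear combination of the $\Delta_\h\psi_l$ with
coefficients bounded uniformly in $\nu$. The constraint $\sum_j\int q_j=0$ is
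preserved, and $\mathcal B$ is bounded on $L^\infty$ and on each $H^n$.

Local existence and uniqueness in $H^n$, $n\ge3$, follow from the energy
method. The maximum principle gives
$\|q(t)\|_{L^\infty}\le e^{Ct}\|q(0)\|_{L^\infty}$. We then combine
\begin{gather*}
\frac d{dt}\|q\|_{H^n}\lesssim\Big(1+\|q\|_{L^\infty}
+\max_j\|\nabla_\h\bar u_j\|_{L^\infty}\Big)\|q\|_{H^n},\\
\|\nabla_\h\bar u_j\|_{L^\infty}\lesssim(1+\|q\|_{L^\infty})
\log(e+\|q\|_{H^n}),
\end{gather*}
to get global bounds, uniform in $\nu$. Time derivatives are bounded through
the equation.

The linearized system is a transport-diffusion system with smooth
coefficients and lower order terms bounded on each $H^n$. It preserves the
constraint when $\sum_j\int f_j=0$, and the same energy estimates
apply.\qed

\end{document}
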